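\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\let\lra=\longrightarrow
\let\ra=\rightarrow

\begin{document}

\title[Outdegree sequences forcing two disjoint cycles]
{Outdegree sequences forcing two disjoint cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewandowski, Polcyn, and Reiher determined the outdegree sequences that force
a digraph to have two vertex disjoint cycles. We give a short, self-contained
proof of their theorem by induction on the number of vertices alone.
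\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Corr\'adi and Hajnal~\cite{CH} finds $k$ vertex disjoint
cycles in any graph of order at least $3k$ whose degrees are all at least $2k$.
Its directed counterpart was formulated by Bermond and Thomassen~\cite{BT}.

\begin{conj}\label{con}
If all outdegrees of a digraph are at least $2k-1$, then it has $k$ vertex
disjoint cycles.
\end{conj}

Thomassen~\cite{T} settled the case $k=2$, and Lichiardopol, P\'or, and
Sereni~\cite{LPS} the case $k=3$. For arbitrary $k$, Alon~\cite{A} obtained the
conclusion from minimum outdegree $64k$, which Buci\'c~\cite{B} lowered to $18k$.
Recent preprints prove the conjecture asymptotically~\cite{BWW} and for all
sufficiently large $k$~\cite{AY}.

Lewandowski, Polcyn, and Reiher~\cite{LPR} replaced the minimum outdegree by the
whole outdegree sequence and solved the resulting problem for two cycles. Their
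answer is phrased in the following terms.

\begin{dfn}
Given integers $0\le d_1\le\dots\le d_n$, where $n\ge 1$, we write
$(d_1,\dots,d_n)\lra k$ if there are $k$ vertex disjoint cycles in each digraph
whose outdegree sequence is $(d_1,\dots,d_n)$.
\end{dfn}

\begin{dfn}\label{d:large}
Let $1\le r\le s\le n$ and put $m=2s-r+2$. We call $(d_1,\dots,d_n)$
\emph{$(r,s)$-large} if
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} $d_r\ge r$ and $d_s\ge s+1$, and
\item\label{it:b} in case $n\ge m$ and $d_m=s+1$, some index $j$ with $m<j\le n$
satisfies $d_j\ge j$.
\end{enumerate}
The sequence is \emph{large} if this holds for some choice of $r$ and $s$.
\end{dfn}

\begin{thm}[Lewandowski, Polcyn, and Reiher]\label{thm:main}
For all integers $n\ge 1$ and $0\le d_1\le\dots\le d_n$ we have
$(d_1,\dots,d_n)\lra 2$ if and only if $(d_1,\dots,d_n)$ is large.
\end{thm}

Sequences with $d_1\ge 3$ are $(1,1)$-large, so Thomassen's theorem is a special
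case.\footnote{Sequences beginning with $(1,3,3,3,4,4)$ are $(1,2)$-large and
hence force two disjoint cycles. The remark to the contrary in the introduction
of~\cite{LPR} appears to be a misprint.}
The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.
It relies on no earlier result, not even on this special case.

The original proof of sufficiency minimises the sum of $s$ and the numbers of
vertices and arcs. It reduces to $r=1$, normalises the outdegrees, uses a
contraction that lowers $s$, distinguishes whether the $2$-cycles form a star or
a triangle, and treats $s=1$ separately. None of these steps occurs below. We
keep the set $S$ of the $s-1$ vertices of smallest outdegree in place and observe
that every $2$-cycle avoids $S$ and is dominated by a vertex \emph{which
dominates all of $S$ as well}. In a smallest counterexample such vertices span a
cycle. No arc from $S$ can enter this cycle, and so a second cycle is found by
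counting.

The remaining ingredients are known. The contraction in Claim~\ref{clm:in} goes
back to Thomassen~\cite{T}; as in~\cite[Lemma~2.5]{AY}, it is allowed to create
a loop. The reversal of arcs in Claim~\ref{clm:two} follows the proof of
Thomassen's theorem in~\cite{B} and is also used in~\cite{LPR}. From~\cite{LPR} we
take the extremal digraphs, Fact~\ref{f:del}, the idea of passing from a
$2$-cycle to a vertex dominating it and on to a new $2$-cycle, and the idea of
finishing with a sink outside the cycle so obtained.

\subsection*{Notation}
As in~\cite{LPR}, digraphs are finite and have no parallel arcs, while loops and
$2$-cycles are permitted. Cycles are directed, loops count as cycles, and
\emph{disjoint} means vertex disjoint. We write $N^+(x)$ and $N^-(x)$ for the
out- and inneighbourhood of $x$, and $d^+(x)=|N^+(x)|$. The vertex $x$
\emph{dominates} the members and the subsets of $N^+(x)$. A vertex set $U$
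\emph{spans a cycle} if the induced subdigraph $D[U]$ has one. Outdegree
sequences are listed in nondecreasing order, and $[i]=\{1,\dots,i\}$.

\section{Preliminary results}

Every nonempty acyclic digraph has a source and a sink, for instance the ends of
a longest path. We mostly use this in the following form.

\begin{lem}\label{lem:sink}
Suppose that $D$ has no two disjoint cycles and that $U\subsetneq V(D)$ spans a
cycle. Then $N^+(w)\subseteq U$ for some vertex $w\notin U$.
\end{lem}

\begin{proof}
The digraph $D-U$ is nonempty and acyclic. Let $w$ be a sink of it.
\end{proof}

The induction rests on the following property of Definition~\ref{d:large}.

\begin{fact}\label{f:del}
If $(d_1,\dots,d_n)$ is large and $d_n<n$, then the deletion of any term leaves
a large sequence $(e_1,\dots,e_{n-1})$.
\end{fact}

\begin{proof}
We keep $r$ and $s$. We have $e_i\ge d_i$ for all $i<n$, and $d_i\ge i$ implies
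$i<n$. So the inequalities in~\ref{it:a} are inherited, and so is any inequality
$d_j\ge j$. Moreover, if $n-1\ge m$ and $e_m=s+1$, then $d_s\le d_m\le e_m$ gives
$d_m=s+1$. Hence~\ref{it:b} is inherited too.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose first that $(d_1,\dots,d_n)$ is not large. Since arcs can be deleted, it
is enough to find a digraph on $[n]$ without two disjoint cycles in which
$d^+(i)\ge d_i$ for every~$i$. If $d_i\le i$ for all $i$, take
$N^+(i)=[i-1]\cup\{n\}$; then all cycles pass through $n$.

Otherwise let $s$ be least with $d_s\ge s+1$ and let $r\le s$ be least with
$d_r\ge r$. Then~\ref{it:b} must fail, so $n\ge m$, $d_m=s+1$, and $d_j<j$ for
all $j>m$. Let $C$ be a cycle on the $s-r+2$ vertices $s,\dots,m-1$, write $i^+$
for the successor of $i$ on $C$, and set
\[
N^+(i)=
\begin{cases}
[i-1] & \text{if $i<r$ or $i>m$,}\\
[i-1]\cup\{m\} & \text{if $r\le i<s$,}\\
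[s-1]\cup\{i^+,m\} & \text{if $s\le i<m$,}\\
[r-1]\cup V(C) & \text{if $i=m$.}
\end{cases}
\]
The outdegrees in the four cases are $i-1$, $i$, $s+1$, and $s+1$, so
$d^+(i)\ge d_i$. Vertices below~$r$ or above $m$ lie on no cycle, and a cycle
meeting $[s-1]$ has to use $m$. Thus every cycle other than $C$ contains $m$, and
its next vertex belongs to $C$. Hence any two cycles meet.

\medskip

For the converse, call a digraph a \emph{counterexample} if its outdegree
sequence is large but it has no two disjoint cycles. Assume that $D$ is a
counterexample with the least possible number $n$ of vertices, and that its
outdegree sequence $(d_1,\dots,d_n)$ is $(r,s)$-large. Enumerate the vertices so
that $d^+(v_i)=d_i$ and put
\[
R=\{v_1,\dots,v_{r-1}\}\,,\qquad S=\{v_1,\dots,v_{s-1}\}\,.
\]
By~\ref{it:a}, the outdegrees are at least $r$ outside $R$ and at least $s+1$
outside $S$. Clearly $n\ge d_s\ge s+1$. If $n=s+1$, then $v_s$ and $v_{s+1}$
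dominate all vertices and carry two disjoint loops. Therefore
\begin{equation}\label{eq:n}
n\ge s+2\,.
\end{equation}

\begin{clm}\label{clm:short}
Every cycle $C$ of length at most two is a $2$-cycle disjoint from $S$, and
$N^+(z)=S\cup V(C)$ for some vertex $z\notin S\cup V(C)$.
\end{clm}

\begin{proof}
The set $U=S\cup V(C)$ has at most $s+1<n$ elements, so Lemma~\ref{lem:sink}
gives a vertex $z\notin U$ with $N^+(z)\subseteq U$. As $z\notin S$, we have
$s+1\le d^+(z)\le |U|\le s+1$. Equality throughout yields all the assertions.
\end{proof}

In particular, $D$ has no loops, and so $d_n<n$.

\begin{clm}\label{clm:in}
For every vertex $y$ the set $N^-(y)$ spans a cycle.
\end{clm}

\begin{proof}
Suppose not. By Fact~\ref{f:del} and the minimality of $n$, it suffices to find a
digraph~$D'$ on $n-1$ of the vertices which has no two disjoint cycles and in
which each vertex has the same outdegree as in $D$.

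If $N^-(y)$ is empty, take $D'=D-y$. Otherwise let $x$ be a source of
$D[N^-(y)]$, so that $x\ra y$ and no vertex dominates both $x$ and $y$. Delete
$x$ and replace every arc $u\ra x$ by $u\ra y$, which is a loop if $u=y$. No
parallel arcs arise, so the outdegrees are preserved. All new arcs end in $y$,
whence two disjoint cycles of $D'$ would use at most one of them. Replacing that
arc by $u\ra x\ra y$ would give two disjoint cycles of $D$.
\end{proof}

\begin{clm}\label{clm:two}
The digraph $D$ has a $2$-cycle.
\end{clm}

\begin{proof}
Otherwise all cycles have length at least three, so all indegrees are at least
three by Claim~\ref{clm:in}. Reversing all arcs then produces a digraph with a
$(1,1)$-large outdegree sequence. This is another counterexample on $n$ vertices,
so Claim~\ref{clm:in} applies to it as well. Hence, for any vertex $y$ of $D$,
both $N^-(y)$ and $N^+(y)$ span cycles. But these two sets are disjoint, as there
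are neither loops nor $2$-cycles.
\end{proof}

Let $M$ be the set of vertices outside $S$ of outdegree exactly $s+1$, and let
\[
Z=\{z\in M\colon z \text{ dominates $S$ and lies on a $2$-cycle}\}\,.
\]

\begin{clm}\label{clm:Z}
The set $Z$ spans a cycle, and there is no arc from $S$ to $Z$.
\end{clm}

\begin{proof}
Given a $2$-cycle $C$, let $z$ be the vertex provided by Claim~\ref{clm:short}.
Then $z\in M$ and $z$ dominates $S\cup V(C)$. The cycle spanned by $N^-(z)$ has
to meet $C$, so $z$ forms a $2$-cycle with a vertex of $C$. Thus $z\in Z$.

So every $2$-cycle is dominated by a member of $Z$. It follows that $Z$ is
nonempty, by Claim~\ref{clm:two}, and that $D[Z]$ has no source. Therefore $Z$
spans a cycle. Finally, an arc from $S$ to~$Z$ would lie on a $2$-cycle meeting
$S$, which Claim~\ref{clm:short} forbids.
\end{proof}

We finish by applying Lemma~\ref{lem:sink} to a suitable superset $U$ of $Z$.

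Suppose first that $|M|>s-r+2=m-s$. Then $n\ge m$ and $d_m=s+1$, so~\ref{it:b}
gives an index $j>m$ with $d_j\ge j$. Since $d_j>s+1$, the set
$U=\{v_1,\dots,v_{j-1}\}$ contains $M$ and hence $Z$. But every vertex outside
$U$ has outdegree at least $j>|U|$, contrary to Lemma~\ref{lem:sink}.

Consequently $|M|\le s-r+2$, and~\eqref{eq:n} gives $|R\cup M|\le s+1<n$. Now
Lemma~\ref{lem:sink}, applied to $U=R\cup Z$, yields a vertex $w\notin R\cup Z$
with $N^+(w)\subseteq R\cup Z$. If $w\in S$, then $N^+(w)\subseteq R$ by
Claim~\ref{clm:Z}, which is impossible because $d^+(w)\ge r>|R|$. So $w\notin S$
and
\[
s+1\le d^+(w)\le |R\cup Z|\le |R\cup M|\le s+1\,.
\]
Equality throughout means that $w\in M$ and $M=Z$. This contradicts $w\notin Z$,
and Theorem~\ref{thm:main} follows.\qed

\end{document}
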